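\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newenvironment{thm}{\subsection{}{\textbf{Theorem.}}\em}{\smallskip}
\newenvironment{prop}{\subsection{}{\textbf{Proposition.}}\em}{\smallskip}
\newenvironment{lem}{\subsection{}{\textbf{Lemma.}}\em}{\smallskip}
\newenvironment{defn}{\subsection{}{\textbf{Definition.}}\em}{\smallskip}
\newenvironment{eg}{\subsection{}{\textbf{Example.}}}{\smallskip}
\newenvironment{pf}{\noindent{\textbf{Proof.}}}{\hfill$\Box$\medskip}

\newcommand\hilb{\mathcal H}
\newcommand\bofh{\mathcal B(\mathcal H)}
\newcommand\cS{\mathcal S}
\newcommand\cV{\mathcal V}
\newcommand\cW{\mathcal W}
\newcommand\bbC{\mathbb C}
\newcommand\eps{\varepsilon}
\newcommand\CC[1]{property $(\mathrm{CC}_{#1})$}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
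\newcommand\dimA{\dim_{\mathrm A}}

\begin{document}
\title{Hilbert space operators with comparable off-diagonal corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the operators $T$ on a separable, infinite-dimensional Hilbert space which satisfy $\|PT(I-P)\|_p\le\gamma\|(I-P)TP\|_p$ for some constant $\gamma$ and all orthogonal projections $P$. For the Schatten norms with $1<p<\infty$, $p\ne2$, they are the normal operators whose spectrum does not separate the plane and has Assouad dimension less than $\min(p,2)$. The same dimension condition describes the compact sets $K$ for which a single constant serves for all normal matrices, of all sizes, with eigenvalues in $K$. We also solve both problems for the operator norm, and we classify, up to compact perturbation, the operators which are reductive modulo one of these Schatten ideals.
\end{abstract}

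\maketitle

\section{Introduction}

\subsection{}
Throughout, $\hilb$ is a complex, separable Hilbert space, projections are orthogonal, and $P^\perp=I-P$. An operator $T\in\bofh$ is \textbf{reductive} if $P^\perp TP=0$ forces $PTP^\perp=0$. The Reductive Operator Conjecture predicted that such operators are normal. Dyer, Pedersen and Porcelli~\cite{DPP} proved it equivalent to a positive answer to the Invariant Subspace Problem, and that problem has now been answered in the negative~\cite{Cla,Tao}. To obtain a structure theory one must therefore ask for more, namely that one off-diagonal corner be small whenever the other is.

Two forms of this requirement are understood. The first prescribes no rate: $T$ is \textbf{strongly reductive} if $\|P_n^\perp TP_n\|\to0$ implies $\|P_nTP_n^\perp\|\to0$. By work of Harrison~\cite{Har} and of Apostol, Foia\c{s} and Voiculescu~\cite{AFV}, this happens exactly when $T$ is normal and $\sigma(T)$ has empty interior and connected complement. Harrison and Moore~\cite{Moo} proved the corresponding theorem modulo the compact operators. The second form asks for equality. Livshits, MacDonald, Marcoux and Radjavi~\cite{LMMR} classified the operators whose two corners always have the same operator norm. In dimension at least four these are normal, with spectrum on a line or a circle.

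Between the two lies the question of an \emph{inequality}. The corners of a normal matrix have equal Hilbert--Schmidt norms. Bhatia and Choi~\cite{BC} asked what replaces this identity for other unitarily invariant norms, and whether the ratio of the operator norms is bounded independently of the size of the matrix. Marcoux, Radjavi and Zhang~\cite{MRZ} showed that any two non-zero ranks can occur together. Our aim is to find exactly when one corner is bounded by a fixed multiple of the other.

\begin{defn}
Let $1\le p\le\infty$. An operator $T\in\bofh$ has the \textbf{comparable corners property}, or \CC{p}, with constant $\gamma$, if
\[
\|PTP^\perp\|_p\le\gamma\,\|P^\perp TP\|_p\qquad\text{for all projections }P.
\]
For $p<\infty$, we call $T$ \textbf{reductive modulo} $\cS_p$ if $P^\perp TP\in\cS_p$ implies $PTP^\perp\in\cS_p$ for all projections $P$.
\end{defn}

Here $\cS_p$ is the Schatten class, $\|X\|_p=\infty$ for $X\notin\cS_p$, and $\|\cdot\|_\infty$ is the operator norm. Replacing $P$ by $P^\perp$ shows that both conditions are symmetric in the two corners.

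The answer depends on a fractal dimension of the spectrum, the Assouad dimension $\dimA$. Let $1<p<\infty$ and $p\ne2$. We prove the following.
\begin{itemize}
\item The normal matrices with eigenvalues in a compact set $K$ have \CC{p} with a common constant if and only if $\dimA K<\min(p,2)$ (Theorem~\ref{thm:matrices}).
\item An operator $T$ on an infinite-dimensional space has \CC{p} if and only if $T$ is normal, $\bbC\setminus\sigma(T)$ is connected, and $\dimA\sigma(T)<\min(p,2)$ (Theorem~\ref{thm:operators}).
\item $T$ is a compact perturbation of an operator which is reductive modulo $\cS_p$ if and only if $T$ is essentially normal and its essential spectrum satisfies the same two conditions (Theorem~\ref{thm:modulo}).
\end{itemize}
The first two theorems also treat the operator norm. There the dimension condition is replaced by a Fuglede inequality, and connectedness by a scale-invariant version of it.

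The upper estimate adapts the Birman--Schwinger method of counting eigenvalues, and combines it with the matching of moments used in the approximation theorems of Mergelyan and Vitushkin. The lower estimate uses M\"obius maps, which also play a central part in~\cite{LMMR}.

\subsection{}\label{sec:notation}
We fix some notation. We write $\pi$ for the quotient map onto the Calkin algebra and $\sigma_e(T)$ for the essential spectrum. When a normal operator $N$ and a projection $P$ are under discussion,
\[
A=PN|_{P\hilb},\qquad B=PNP^\perp,\qquad C=P^\perp NP,\qquad R_\zeta=(N-\zeta I)^{-1}.
\]
The singular values of $X$ are $s_j(X)$, and $n(t,X)$ is the rank of the spectral projection of $|X|$ for $(t,\infty)$. Area measure is denoted by $da$.

Let $K\subseteq\bbC$ be compact and non-empty. Its \textbf{Assouad dimension} $\dimA K$ is the infimum of those $d$ for which there is an $M$ such that, whenever $0<\rho\le R$, the part of $K$ in any disc of radius $R$ can be covered by $M(R/\rho)^d$ discs of radius $\rho$. The dimension of a finite union is the largest of the dimensions of its members. The set $K$ is \textbf{porous} if there is a $\kappa>0$ such that every square, of any side $\ell$, contains a disc of radius $2\kappa\ell$ which misses $K$. This is equivalent to $\dimA K<2$; see~\cite{Luu}.

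We call $K$ a \textbf{Fuglede set} if there is a constant $\varphi$ such that
\[
\|[N^*,X]\|\le\varphi\,\|[N,X]\|
\]
for all $X$ and all normal $N$ with $\sigma(N)\subseteq K$. It suffices to check this for matrices: approximate $N$ in norm by diagonal operators, and compress to finitely many basis vectors. Compact $C^2$ curves are Fuglede sets~\cite{KS}. On a Fuglede set the function $\bar z$ has a complex derivative, relative to the set, at each non-isolated point; thus a disc is not a Fuglede set. See~\cite{JW,AP}.

Finally, $K$ is \textbf{uniformly non-separating}, with constant $b\ge1$, if for every $t>0$, each $\zeta$ with $\dist(\zeta,K)>bt$ lies in the unbounded component of $\{z:\dist(z,K)>t\}$.

\section{Preliminary results}

\subsection{}
We shall use the following known facts. For $1<q<\infty$ there is a constant $\varphi_q$ such that
\begin{equation}\label{eq:fuglede}
\|[N^*,X]\|_q\le\varphi_q\|[N,X]\|_q
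\end{equation}
for all normal $N$ and all $X\in\cS_q$. This is due to Weiss, Abdessemed and Davies, and Shulman; see~\cite{AD,Shu}, and~\cite{PSTZ} for a recent account.

The counting function satisfies
\[
n(s+t,X+Y)\le n(s,X)+n(t,Y),\qquad n(st,XY)\le n(s,X)+n(t,Y),
\]
as well as $n(t,X)\le t^{-q}\|X\|_q^q$ and $\|X\|_p^p=p\int_0^\infty t^{p-1}n(t,X)\,dt$.

If $N$ is normal, and $\int|f_\zeta(z)|^2da(\zeta)\le\alpha^2$ and $\int|g_\zeta(z)|^2da(\zeta)\le\beta^2$ for all $z\in\sigma(N)$, then
\begin{equation}\label{eq:cs}
\Bigl\|\int f_\zeta(N)Xg_\zeta(N)\,da(\zeta)\Bigr\|_q\le\alpha\beta\|X\|_q\qquad(1\le q\le\infty).
\end{equation}
For $q=\infty$ this is the Cauchy--Schwarz inequality, and the other cases follow by duality and interpolation.

\begin{lem}\label{lem:normal}
Suppose that for some $\gamma\ge1$ and all rank-one projections $P$, each of $\|PTP^\perp\|$ and $\|P^\perp TP\|$ is at most $\gamma$ times the other. Then $T$ is normal.
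\end{lem}

\begin{pf}
If $P$ projects onto the span of a unit vector $x$, then for every $\lambda\in\bbC$,
\begin{align*}
\|(T-\lambda I)x\|^2&=|\langle Tx,x\rangle-\lambda|^2+\|P^\perp TP\|^2,\\
\|(T-\lambda I)^*x\|^2&=|\langle Tx,x\rangle-\lambda|^2+\|PTP^\perp\|^2.
\end{align*}
Hence $\|(T-\lambda I)^*x\|\le\gamma\|(T-\lambda I)x\|$ for all $x$ and $\lambda$, and likewise with $T^*$ in place of $T$. That is, $T$ and $T^*$ are $M$-hyponormal. Moore, Rogers and Trent~\cite{MRT} proved that if $T_1,T_2$ are $M$-hyponormal and $T_1X=XT_2^*$, then $T_1^*X=XT_2$. Take $T_1=X=T$ and $T_2=T^*$.
\end{pf}

\begin{lem}\label{lem:index}
Let $N$ be normal, $\dim\hilb=\infty$, and $t\ge\|\pi(C)\|$. Then $A-\zeta I$ is Fredholm of index zero for every $\zeta$ in the unbounded component of $\{z:\dist(z,\sigma_e(N))>t\}$.
\end{lem}

\begin{pf}
For a weakly null sequence of unit vectors $x_n\in P\hilb$, the identity $(A-\zeta I)x_n=(N-\zeta I)x_n-Cx_n$ gives
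\[
\liminf\|(A-\zeta I)x_n\|\ge\dist(\zeta,\sigma_e(N))-t.
\]
So $A-\zeta I$ is semi-Fredholm throughout the set in question. Its index is locally constant, and vanishes for large $\zeta$.
\end{pf}

The next lemma is used in both the upper and the lower estimates.

\begin{lem}\label{lem:resolvent}
Let $N$ be normal, $\zeta\notin\sigma(N)$ and $R=R_\zeta$, and suppose that $A-\zeta I$ is Fredholm of index zero. Let $C=F+VW^*$, where $F$ has finite rank, and $V$ and $W$ map an auxiliary Hilbert space into $P^\perp\hilb$ and $P\hilb$ respectively. Assume that $\alpha=\||R|^{1/2}V\|$ and $\beta=\||R|^{1/2}W\|$ are at most $1/\sqrt2$. Then
\[
\widetilde R=R+RV(I-W^*RV)^{-1}W^*R
\]
satisfies $\|\widetilde R-R\|\le2\alpha\beta\|R\|$ and $\rank P^\perp\widetilde RP\le\rank F$.
\end{lem}

\begin{pf}
As $R$ is normal, $\|W^*RV\|\le\alpha\beta\le\frac12$, $\|RV\|\le\alpha\|R\|^{1/2}$ and $\|W^*R\|\le\beta\|R\|^{1/2}$. This gives the norm estimate. Direct multiplication shows that $\widetilde R$ is the inverse of $Y=N-\zeta I-VW^*$.

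Let $k=\rank F$. The space $\mathcal M=P\hilb\cap\ker F$ has codimension $k$ in $P\hilb$, and on it the injective operator $Y$ agrees with $A-\zeta I$. Since the index is zero, $Y\mathcal M$ is also a subspace of codimension $k$ in $P\hilb$. The operator $P^\perp\widetilde R$ vanishes on $Y\mathcal M$.
\end{pf}

\subsection{}\label{sec:transfer}
We record two ways of moving examples from one operator to another. If $J$ is an isometry, $P_0$ is a projection and $P=JP_0J^*$, then $P^\perp J=JP_0^\perp$. Hence, for any $T$ and $T_0$,
\begin{equation}\label{eq:transfer}
P^\perp TP-J(P_0^\perp T_0P_0)J^*=P^\perp(TJ-JT_0)P_0J^*.
\end{equation}
Applied to $T^*$ and $T_0^*$, this identity handles the other corner. In particular, suppose that $T$ is normal and that $N$ is a normal matrix with distinct eigenvalues in $\sigma(T)$. Choosing unit vectors in the spectral subspaces of $T$ for small disjoint discs, we can make $TJ-JN$ and $T^*J-JN^*$ as small as we please. So \emph{the norms of any pair of corners of $N$ are limits of the norms of pairs of corners of $T$}.

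Secondly, if $K$ is not porous, then for every $\eps>0$ there is a disc, of some radius $r$, in which $K$ is $\eps r$-dense. So \emph{every normal matrix is a limit of matrices $\lambda I+\mu N'$, where $\mu\neq0$ and $N'$ is normal with eigenvalues in $K$}. As a disc is not a Fuglede set, it follows that \emph{every Fuglede set is porous}.

\section{Estimating one corner by the other}

\subsection{}
In this section $K$ is a porous compact set, and $N$ is a normal operator, on a space of finite or infinite dimension, with $\sigma(N)\subseteq K$. The letter $c$ denotes positive constants which depend only on $K$ and on the exponents involved. Put
\[
\delta(\zeta)=\dist(\zeta,K),\qquad\Omega_t=\{\zeta:t\le\delta(\zeta)<2t\}.
\]
If $d>\dimA K$ and $R\ge t$, the part of $\Omega_t$ in a disc of radius $R$ has area at most $ct^2(R/t)^d$. Summing over dyadic annuli about $z$, we obtain
\begin{equation}\label{eq:layer}
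\int_{\Omega_t}|z-\zeta|^{-q}\,da(\zeta)\le c\,t^{2-q}\qquad(z\in K,\ q>\dimA K).
\end{equation}
This applies in particular to every $q\ge2$.

We fix a scale $r>0$; no constant will depend on it. Sums over $t$ are taken over $t=r,2r,4r,\dots$. The plan is to write $N^*$, up to an error of size $r$, as an integral of resolvents, and then to apply Lemma~\ref{lem:resolvent} to each of them.

\begin{lem}\label{lem:approx}
There is a compactly supported measurable function $\omega$, with $|\omega|\le c$ and $\omega=0$ where $\delta<r$, such that
\[
h(z)=\int\frac{\omega(\zeta)}{z-\zeta}\,da(\zeta)
\]
satisfies $|h(z)-\bar z|\le cr$ and $|h'(z)|\le c$ for $z\in K$.
\end{lem}

\begin{pf}
Let $\mathcal D$ be a disc centred at $0$ which contains the $r$-neighbourhood of $K$, and let $g=\pi^{-1}1_{\mathcal D}$. Then $\int g(\zeta)(z-\zeta)^{-1}da(\zeta)=\bar z$ for $z\in\mathcal D$.

Tile the plane by squares $Q$ of side $r/\kappa$. Each contains a disc $\Delta_Q$ of radius $r$, with centre $a_Q$ say, on which $\delta\ge r$. On $\Delta_Q$ set
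\[
\omega(\zeta)=\alpha_Q+\beta_Q\overline{(\zeta-a_Q)}/r,
\]
and set $\omega=0$ on the rest of $Q$. Here $\alpha_Q$ and $\beta_Q$ are chosen so that $\omega-g$ and $(\omega-g)(\zeta-a_Q)$ have integral zero over $Q$. Then $|\alpha_Q|,|\beta_Q|\le c$. Expanding $(z-\zeta)^{-1}$ about $a_Q$ gives
\[
\Bigl|\int_Q\frac{\omega(\zeta)-g(\zeta)}{z-\zeta}\,da(\zeta)\Bigr|\le cr\Bigl(1+\frac{|z-a_Q|}{r}\Bigr)^{-3}\qquad(z\in\bbC).
\]
Summing over $Q$, we find that $|h(z)-\bar z|\le cr$ on $\mathcal D$. For $z_0\in K$, the function $h-\bar z_0$ is therefore holomorphic and bounded by $cr$ on the disc of radius $r$ about $z_0$. Cauchy's estimate bounds $h'(z_0)$.
\end{pf}

With this $\omega$, define
\[
\Lambda(X)=\int\omega(\zeta)R_\zeta XR_\zeta\,da(\zeta).
\]

\begin{lem}\label{lem:linear}
We have $\|\Lambda(X)\|_q\le c\|X\|_q$ for $1<q<\infty$. If $K$ is a Fuglede set, the same holds for $q=\infty$.
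\end{lem}

\begin{pf}
Since $R_\zeta[N,Y]R_\zeta=[Y,R_\zeta]$, we have $\Lambda([N,Y])=[Y,h(N)]$. By Lemma~\ref{lem:approx}, together with \eqref{eq:fuglede} or the definition of a Fuglede set,
\begin{equation}\label{eq:far}
\|\Lambda([N,Y])\|_q\le c\|[N,Y]\|_q+cr\|Y\|_q.
\end{equation}
The same identity gives
\[
\Lambda(X_0)=-h'(N)X_0+\int\omega(\zeta)R_\zeta^2[N,X_0]R_\zeta\,da(\zeta).
\]
By \eqref{eq:cs} and \eqref{eq:layer}, the integral over $\Omega_t$ has norm at most $ct^{-1}\|[N,X_0]\|_q$. Thus
\begin{equation}\label{eq:near}
\|\Lambda(X_0)\|_q\le c\|X_0\|_q+cr^{-1}\|[N,X_0]\|_q.
\end{equation}

It remains to split $X$ suitably. Let $D_1$ and $D_2$ be the commuting bounded maps $X\mapsto[\operatorname{Re}N,X]$ and $X\mapsto[\operatorname{Im}N,X]$. Put $\Delta=D_1^2+D_2^2$, so that $\Delta X=[N,[N^*,X]]$. For $\xi\in\mathbb R^2$ the map $e^{i(\xi_1D_1+\xi_2D_2)}$ is a unitary conjugation, and
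\[
e^{-\tau\Delta}=\frac1{4\pi\tau}\int_{\mathbb R^2}e^{-|\xi|^2/4\tau}e^{i(\xi_1D_1+\xi_2D_2)}\,d\xi.
\]
Hence $e^{-\tau\Delta}$ is a contraction for $\|\cdot\|_q$. Integration by parts shows that $D_je^{-\tau\Delta}$ has norm at most $c\tau^{-1/2}$. Put
\[
X_0=e^{-\Delta/r^2}X,\qquad Y=\int_0^{1/r^2}[N^*,e^{-\tau\Delta}X]\,d\tau.
\]
Then $X=X_0+[N,Y]$, and
\[
\|X_0\|_q\le\|X\|_q,\qquad\|[N,X_0]\|_q\le cr\|X\|_q,\qquad\|Y\|_q\le cr^{-1}\|X\|_q.
\]
Now apply \eqref{eq:far} and \eqref{eq:near}.
\end{pf}

We next show that, at scale $r$, the corner $B$ is a linear function of $C$ apart from an error of controlled rank.

\begin{prop}\label{prop:main}
Let $q>\max(1,\dimA K)$. Suppose that $n(r/8,C)<\infty$, and that $A-\zeta I$ is Fredholm of index zero whenever $\delta(\zeta)\ge r$. Write $s_j=s_j(C)$ and
\[
\Sigma=\sum_{s_j>r/8}(s_j/r)^q.
\]
Then $n\bigl(cr,\ B^*+P^\perp\Lambda(C)P\bigr)\le c\,\Sigma$.
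\end{prop}

\begin{pf}
Regard $C$ as an operator from $P\hilb$ to $P^\perp\hilb$, with polar decomposition $U|C|$. Put $V=U|C|^{1/2}$ and $W=|C|^{1/2}$, so that $C=VW^*$. Let $E_t$ be the spectral projection of $|C|$ for $(t/8,\infty)$, which has finite rank. Let
\[
S_t=E_t+(8|C|/t)^{1/2}E_t^\perp.
\]

\smallskip\noindent\textsc{Step 1: a single resolvent.}
Fix $\zeta\in\Omega_t$ and write $R=R_\zeta$, so that $\|R\|\le1/t$. Let $\Pi=\Pi_\zeta$ be the spectral projection for $(1/8,\infty)$ of
\[
G_\zeta=E_t(V^*|R|V+W^*|R|W)E_t.
\]
It is a Borel function of $\zeta$. Since $\Pi\le E_t$, it commutes with $S_t$, and $S_t\Pi=\Pi$. Define
\begin{align*}
\widehat V&=|R|^{1/2}\bigl(V(E_t-\Pi)+\sqrt{t/8}\,UE_t^\perp\bigr),\\
\widehat W&=|R|^{1/2}\bigl(W(E_t-\Pi)+\sqrt{t/8}\,E_t^\perp\bigr).
\end{align*}
Each is a sum of two operators which have orthogonal initial spaces and norm at most $1/\sqrt8$. So $\|\widehat V\|,\|\widehat W\|\le\frac12$. Moreover,
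\[
|R|^{1/2}V\Pi^\perp=\widehat VS_t,\qquad|R|^{1/2}W\Pi^\perp=\widehat WS_t.
\]
Lemma~\ref{lem:resolvent} therefore applies to $C=V\Pi W^*+(V\Pi^\perp)(W\Pi^\perp)^*$. It provides an operator $\widetilde R_\zeta$ with
\begin{equation}\label{eq:rankpart}
\|P^\perp\widetilde R_\zeta P\|_1\le2t^{-1}\rank\Pi_\zeta.
\end{equation}

The operator $\Gamma=\Pi^\perp W^*RV\Pi^\perp$ has the form $S_t\widehat\Gamma S_t$ with $\|\widehat\Gamma\|\le\frac14$. Hence
\[
(I-\Gamma)^{-1}=I+S_t\widehat\Gamma(I-S_t^2\widehat\Gamma)^{-1}S_t.
\]
Substituting this into the definition of $\widetilde R_\zeta$ gives
\begin{equation}\label{eq:expansion}
\widetilde R_\zeta=R+RCR+RVS_tZ_\zeta S_tW^*R,
\end{equation}
where $Z_\zeta=\Pi^\perp\widehat\Gamma(I-S_t^2\widehat\Gamma)^{-1}\Pi^\perp-\Pi$ is a contraction.

Multiply \eqref{eq:expansion} by $\omega(\zeta)$ and integrate. As $B^*=P^\perp N^*P$, we obtain
\begin{equation}\label{eq:three}
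B^*+P^\perp\Lambda(C)P=P^\perp(N^*-h(N))P+X_1-P^\perp X_2P,
\end{equation}
where
\[
X_1=\int\omega\,P^\perp\widetilde R_\zeta P\,da,\qquad X_2=\sum_t\int_{\Omega_t}\omega\,R_\zeta VS_tZ_\zeta S_tW^*R_\zeta\,da.
\]
The first term on the right of \eqref{eq:three} has norm at most $cr$.

\smallskip\noindent\textsc{Step 2: the term $X_1$.}
The Araki--Lieb--Thirring inequality~\cite{Ara} states that $\tr(x^{1/2}yx^{1/2})^q\le\tr(x^qy^q)$ for positive operators $x,y$ and $q\ge1$. Apply it with $y=|R_\zeta|$, and with $x=VE_tV^*$ or $x=WE_tW^*$. This gives
\[
\rank\Pi_\zeta\le8^q\|G_\zeta\|_q^q\le c\,\tr\Bigl(\bigl((VE_tV^*)^q+(WE_tW^*)^q\bigr)|R_\zeta|^q\Bigr).
\]
By \eqref{eq:layer},
\[
\int_{\Omega_t}\rank\Pi_\zeta\,da\le ct^{2-q}\sum_{s_j>t/8}s_j^q\le ct^{2-q}r^q\Sigma.
\]
Since $q>1$, \eqref{eq:rankpart} yields $\|X_1\|_1\le c\sum_tt^{1-q}r^q\Sigma\le cr\Sigma$. Thus $n(r,X_1)\le c\Sigma$.

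\smallskip\noindent\textsc{Step 3: the term $X_2$.}
Let $\Omega=\{\omega\neq0\}$, and define operators from $L^2(\Omega;P\hilb)$ to $\hilb$ by
\[
\cV f=\sum_t\int_{\Omega_t\cap\Omega}R_\zeta VS_tf(\zeta)\,da,\qquad\cW f=\sum_t\int_{\Omega_t\cap\Omega}R_\zeta^*WS_tf(\zeta)\,da.
\]
Then $X_2=\cV\mathcal Z\cW^*$, where $\mathcal Z$ is multiplication by $\omega(\zeta)Z_\zeta$ and so has norm at most $c$. Also
\[
\cV\cV^*=\sum_t\int_{\Omega_t\cap\Omega}R_\zeta U\,|C|S_t^2\,U^*R_\zeta^*\,da.
\]
By \eqref{eq:cs} and \eqref{eq:layer}, each map $X\mapsto\int_{\Omega_t\cap\Omega}R_\zeta XR_\zeta^*\,da$ has norm at most $c$, both for the operator norm and for the trace norm.

Split $|C|S_t^2$ according to $I=E_r+E_r^\perp$. The part on $E_r^\perp$ has norm at most $r^2/(8t)$. These parts therefore contribute to $\cV\cV^*$ an operator of norm at most $cr$. The parts on $E_r$ contribute an operator of trace at most
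\[
c\sum_{s_j>r/8}s_j\sum_t\min(1,8s_j/t)\le c\sum_{s_j>r/8}s_j\bigl(1+\log(8s_j/r)\bigr)\le cr\Sigma.
\]
Hence $n(cr,\cV\cV^*)\le c\Sigma$, and the same argument applies to $\cW$. It follows that $n(cr,X_2)\le c\Sigma$. Together with \eqref{eq:three} and Step~2, this proves the proposition.
\end{pf}

\begin{thm}\label{thm:upper}
Let $K$ be compact, and let $N\in\bofh$ be normal with $\sigma(N)\subseteq K$.
\begin{enumerate}
\item[(a)] Let $1<p<\infty$ and $\dimA K<\min(p,2)$. If $\dim\hilb<\infty$, or if $\bbC\setminus K$ is connected, then $N$ has \CC{p}, with a constant depending only on $K$ and $p$.
\item[(b)] Let $K$ be a Fuglede set. If $\dim\hilb<\infty$ (in which case put $b=1$), or if $\sigma_e(N)$ is uniformly non-separating with constant $b$, then $N$ has \CC{\infty}, with a constant depending only on $K$ and $b$.
\end{enumerate}
\end{thm}

\begin{pf}
In finite dimensions the index hypothesis of Proposition~\ref{prop:main} is automatic.

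(a) We may assume that $C\in\cS_p$. In infinite dimensions, Lemma~\ref{lem:index} with $t=0$ gives the index hypothesis for every $r$. Choose exponents with $\max(1,\dimA K)<q<p<q'<\infty$. Split $C$ into the part with singular values greater than $r/8$ and the remainder. Apply Lemma~\ref{lem:linear} to the first part with exponent $q$, and to the second with exponent $q'$. With Proposition~\ref{prop:main}, this gives
\[
n(cr,B)\le c\sum_{s_j>r/8}(s_j/r)^q+c\sum_{s_j\le r/8}(s_j/r)^{q'}\qquad(r>0).
\]
Multiplying by $r^{p-1}$ and integrating over $(0,\infty)$, we get $\|B\|_p^p\le c\sum_js_j^p$.

(b) The set $K$ is porous by Section~\ref{sec:transfer}. Take any $r>8b\|C\|$. In infinite dimensions, Lemma~\ref{lem:index} with $t=r/(2b)$ gives the index hypothesis. Now $\Sigma=0$, so Proposition~\ref{prop:main} and Lemma~\ref{lem:linear} give $\|B\|\le cr+c\|C\|$. Let $r$ decrease to $8b\|C\|$.
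\end{pf}

\section{The finite-dimensional setting}

\subsection{}
We now show that the hypotheses on $K$ are necessary. All matrices used as examples will have distinct eigenvalues, so that Section~\ref{sec:transfer} can be applied to them later. Note that $\|B\|,\|C\|\le\diam\sigma(N)$ and $[N,P]=C-B$.

\begin{prop}\label{prop:infty}
Suppose that the normal matrices with distinct eigenvalues in $K$ have \CC{\infty} with a common constant $\gamma$. Then $K$ is a Fuglede set.
\end{prop}

\begin{pf}
Let $N=\diag(z_1,\dots,z_m)$ with distinct $z_i\in K$. Let $P_0$ be a diagonal projection, and let $X=P_0^\perp XP_0$. The projection $P$ onto the graph of $\eps X$ equals $P_0+\eps(X+X^*)+O(\eps^2)$. Hence
\[
P^\perp NP=P^\perp[N,P]=\eps[N,X]+O(\eps^2),
\]
and similarly for $N^*$. Therefore $\|[N^*,X]\|\le\gamma\|[N,X]\|$.

For an arbitrary matrix $X$, the average of $4P_0^\perp XP_0$ over all diagonal projections $P_0$ is the off-diagonal part of $X$. So $\|[N^*,X]\|\le4\gamma\|[N,X]\|$ for all $X$. It follows that the matrix with zero diagonal and off-diagonal entries $(\bar z_i-\bar z_j)/(z_i-z_j)$ is a Schur multiplier of norm at most $8\gamma$. The norm of a Schur multiplier equals its completely bounded norm~\cite[Chapter~8]{Pau}. So $\|[N^*,X]\|\le8\gamma\|[N,X]\|$ also when the eigenvalues are repeated.
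\end{pf}

For $p>2$ we use a finite section of a familiar example: the Hankel operator with symbol $\bar z$ on the Fock space, which is an isometry.

\begin{prop}\label{prop:large}
Let $2<p<\infty$ and $\gamma>0$, and suppose that $K$ is not porous. Then there are a normal matrix with distinct eigenvalues in $K$ and a projection for which $\|C\|_p\le\diam K$ and $\|B\|_p>\gamma\|C\|_p$.
\end{prop}

\begin{pf}
Given $n\ge2$, let $\mu$ be a finitely supported probability measure with
\[
\int z^j\bar z^k\,d\mu=j!\,\delta_{jk}\qquad(0\le j,k\le n).
\]
These are moments of a Gaussian measure, so a product of two Gauss--Hermite quadrature rules will do. Let $N$ be multiplication by $z$ on $L^2(\mu)$; its eigenvalues are distinct. The functions $e_k=z^k/\sqrt{k!}$, $0\le k\le n$, are orthonormal. Let $P^\perp$ be the projection onto the span of $e_0,\dots,e_{n-1}$.

Then $B$ has rank one and norm $\sqrt n$. For $0\le k,l<n$ we have $\langle N^*e_k,N^*e_l\rangle=(k+1)\delta_{kl}$ and $P^\perp N^*e_k=\sqrt k\,e_{k-1}$. So $C^*=PN^*P^\perp$ is isometric on the range of $P^\perp$, and $\|C\|_p=n^{1/p}$.

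For large $n$ we thus have $\max(1,\gamma)\|C\|_p<\|B\|$. This strict inequality survives small perturbations and affine changes of $N$. By Section~\ref{sec:transfer}, we may therefore move the eigenvalues into $K$, keeping them distinct. Finally, $\|B\|\le\min(\|B\|_p,\diam K)$.
\end{pf}

The range $1<p<2$ is more delicate, especially when $\dimA K=p$. We use projections for which $C$ has rank one and every eigenvector lies well away from both $P\hilb$ and $P^\perp\hilb$. They come from a variational argument of Barthe~\cite{Bar}.

\begin{lem}\label{lem:half}
Let $N=\diag(z_1,\dots,z_m)$, where $m\ge2$ and the $z_i$ are distinct. There is a projection $P$ with $\rank C\le1$ whose diagonal entries all equal the same number in $[\frac13,\frac12]$.
\end{lem}

\begin{pf}
Let $k=\lfloor m/2\rfloor$. For $x\in\mathbb R^m$, let $Z_x$ be the $m\times k$ matrix with entries $e^{x_i/2}z_i^j$, $0\le j<k$, and let $P_x$ be the projection onto its range. As $N$ maps each column but the last to the next one, $\rank P_x^\perp NP_x\le1$.

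By the Cauchy--Binet formula, $\Phi(x)=\det Z_x^*Z_x$ is a linear combination of the functions $\exp\sum_{i\in I}x_i$, $|I|=k$. Its coefficients are squared moduli of Vandermonde determinants, so they are all positive. Hence $\Phi$ tends to infinity on the hyperplane $\sum x_i=0$, and attains a minimum there. At the minimum, the numbers $\partial_i\log\Phi(x)=(P_x)_{ii}$ are all equal, and so they equal $k/m$.
\end{pf}

\begin{lem}\label{lem:capacity}
Let $p>1$, let $N$ be a normal matrix, and suppose that $\rank C\le1$. Let $w_1,\dots,w_n$ be distinct simple eigenvalues, each at distance at least $\rho$ from the rest of $\sigma(N)$, whose unit eigenvectors $e_i$ satisfy $\frac13\le\langle Pe_i,e_i\rangle\le\frac12$. Suppose that no disc of radius $t\ge\rho$ contains more than $M(t/\rho)^p$ of the $w_i$. Then $\|C\|\ge c\rho n^{1/p}$, where $c>0$ depends only on $M$ and $p$.
\end{lem}

\begin{pf}
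Write $C=vu^*$, where $v\in P^\perp\hilb$, $u\in P\hilb$ and $\|v\|^2=\|u\|^2=\|C\|$. Put $\zeta_i=w_i+\rho/8$ and $R_i=R_{\zeta_i}$. Then $\|R_i\|=8/\rho$ and $\|(\rho/8)R_i+e_ie_i^*\|\le\frac17$. Since $\|P^\perp e_ie_i^*P\|\ge\sqrt2/3$, we have
\[
\|P^\perp R_iP\|\ge\tfrac14\|R_i\|.
\]
Let $g_i=\langle|R_i|v,v\rangle+\langle|R_i|u,u\rangle$. If $g_i\le\frac12$, then Lemma~\ref{lem:resolvent} with $F=0$ gives $\|P^\perp R_iP\|\le g_i\|R_i\|$. So $g_i\ge\frac14$ in every case, and
\[
\frac n4\le2\|C\|\max_{z\in\sigma(N)}\sum_{i=1}^n\frac1{|z-\zeta_i|}.
\]
Every $\zeta_i$ is at distance at least $\rho/8$ from $z$. By the hypothesis on discs, the $k$th nearest one is at distance at least $c\rho k^{1/p}$. As $p>1$, the last sum is at most a constant multiple of $n^{1-1/p}/\rho$.
\end{pf}

\begin{prop}\label{prop:small}
Let $1<p<2$. Suppose that there is a $\gamma$ such that $\|B\|_p\le\gamma\|C\|_p$ whenever $N$ is a normal matrix with distinct eigenvalues in $K$ and $\rank C\le1$. Then $\dimA K<p$.
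\end{prop}

\begin{pf}
All constants in this proof depend only on $\gamma$ and $p$. Let $S\subseteq K$ consist of $m\ge2$ points at mutual distances at least $\rho$, and suppose that $\diam S\le R$. Let $N$ be the diagonal matrix with these eigenvalues. Choose $P$ by Lemma~\ref{lem:half}, and put $E=[N,P]$. Then
\begin{equation}\label{eq:E}
\|E\|_p\le(1+\gamma)\|C\|\le(1+\gamma)R.
\end{equation}

\smallskip\noindent\textsc{Step 1: $\dimA K\le p$.}
Let $Y$ be the off-diagonal part of $P$. Then $\|Y\|\le1$, so $\|Y\|_p^p\ge\|Y\|_2^2\ge2m/9$. Bhatia, Davis and McIntosh~\cite{BDM} showed that there is an integrable function on $\mathbb R^2$ whose Fourier transform equals $1/z$ for $|z|\ge1$. This expresses $Y$ as an integral of unitary conjugates of $[N,Y]=E$, and gives $\|Y\|_p\le c\rho^{-1}\|E\|_p$. Hence
\begin{equation}\label{eq:count}
m\le M(R/\rho)^p
\end{equation}
for a constant $M\ge1$ and all such sets $S$. In particular $\dimA K\le p<2$, and $K$ is porous, with a constant $\kappa$ depending only on $M$ and $p$.

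\smallskip\noindent\textsc{Step 2: each scale contributes to $E$.}
Dilate so that $R=1$, and put $\theta=m\rho^p$. Let $\ell\in[\rho,1]$ be a power of $\frac12$. Tile the plane by squares $Q$ of side $\ell$, and let $m_Q$ be the number of points of $S$ in $Q$. By \eqref{eq:count}, at most $c_1\ell^{-p}$ squares meet $S$, and $m_Q\le c(\ell/\rho)^p$. Call $Q$ \emph{heavy} if $m_Q\ge m\ell^p/(2c_1)$. The heavy squares contain at least $m/2$ points of $S$, so there are at least $c\theta\ell^{-p}$ of them.

For heavy $Q$, choose $a_Q\in Q$ with $\dist(a_Q,K)\ge\kappa\ell$. Put $R_Q=R_{a_Q}$ and $\psi(z)=\ell^2/(z-a_Q)$. The normal matrix $\psi(N)=\ell^2R_Q$ satisfies $\rank P^\perp\psi(N)P\le1$, by Lemma~\ref{lem:resolvent} with $F=C$. For $z\in S\cap Q$ and $z'\in S$,
\[
|\psi(z)-\psi(z')|\ge\frac{\ell^2|z-z'|}{2\ell\,(|z-z'|+2\ell)}\ge\frac16\min(|z-z'|,\ell).
\]
By this and \eqref{eq:count}, Lemma~\ref{lem:capacity} applies to the eigenvalues $\psi(S\cap Q)$ of $\psi(N)$, with separation $\rho/6$. It gives
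\[
\|P^\perp\psi(N)P\|\ge c\rho m_Q^{1/p}\ge\lambda_\ell,\qquad\text{where }\lambda_\ell=c_2\theta^{1/p}\ell.
\]
Since $P^\perp R_QP=-P^\perp R_QER_QP$, we conclude that $\|\ell^2R_QER_Q\|\ge\lambda_\ell$.

Let $E'$ be the part of the singular value decomposition of $E$ with singular values greater than $\kappa^2\lambda_\ell/2$. As $\|\ell R_Q\|\le1/\kappa$, we have
\[
\|\ell^2R_QE'R_Q\|\ge\lambda_\ell/2\qquad\text{for every heavy }Q.
\]
On the other hand, at most $c2^{jp}$ heavy squares come within $2^j\ell$ of a given point of $S$. Since $p<2$, it follows that $\sum_Q\ell^2|R_Q|^2\le cI$. Applying the Cauchy--Schwarz inequality to each rank-one term of $E'$, we obtain
\[
\sum_Q\|\ell^2R_QE'R_Q\|\le c\|E'\|_1.
\]
Thus $\|E'\|_1\ge c\theta\ell^{-p}\lambda_\ell$. Equivalently,
\begin{equation}\label{eq:onescale}
\lambda_\ell^{p-1}\sum_{s_j(E)>\kappa^2\lambda_\ell/2}s_j(E)\ \ge\ c\theta^2.
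\end{equation}

\smallskip\noindent\textsc{Step 3: summing over the scales.}
There are at least $\log_2(1/\rho)$ admissible values of $\ell$, and the $\lambda_\ell$ form a geometric progression. As $p>1$, the left sides of \eqref{eq:onescale} add up to at most $c\|E\|_p^p$. By \eqref{eq:E}, we get $\theta^2\log(1/\rho)\le c$. Undoing the dilation, we have improved \eqref{eq:count} to
\[
m\le c\,(R/\rho)^p\bigl(\log(R/\rho)\bigr)^{-1/2}\qquad(\rho<R).
\]
Apply this to maximal separated sets. We find $\eps\in(0,1)$ and $d<p$ such that the part of $K$ in any disc of radius $R$ is covered by at most $\eps^{-d}$ discs of radius $\eps R$. By iteration, it is covered by at most $\eps^{-kd}$ discs of radius $\eps^kR$, for every $k$. Hence $\dimA K\le d<p$.
\end{pf}

Theorem~\ref{thm:upper} and Propositions~\ref{prop:infty}, \ref{prop:large} and~\ref{prop:small} together prove the main result of this section.

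\begin{thm}\label{thm:matrices}
Let $K\subseteq\bbC$ be compact and non-empty, and let $1<p\le\infty$, $p\ne2$. The following are equivalent.
\begin{enumerate}
\item[(a)] All normal matrices with eigenvalues in $K$ have \CC{p} with a common constant.
\item[(b)] All normal matrices with distinct eigenvalues in $K$ have \CC{p} with a common constant.
\item[(c)] Either $p<\infty$ and $\dimA K<\min(p,2)$, or $p=\infty$ and $K$ is a Fuglede set.
\end{enumerate}
\end{thm}

\section{The infinite-dimensional setting}

\subsection{}\label{sec:model}
From now on $\dim\hilb=\infty$. There is one further obstruction, which comes from normal operators that are not reductive.

Let $L$ be compact, and let $\zeta$ lie in a bounded component of $\bbC\setminus L$. By the maximum principle and the Hahn--Banach theorem, there is a probability measure $\mu$ on $L$ with $\int f\,d\mu=f(\zeta)$ for all polynomials $f$. Let $N_0$ be multiplication by $z$ on $L^2(\mu)$, and let $P_0$ project onto the closure of the polynomials. The function $\bar z-\bar\zeta$ is orthogonal to the polynomials, so $P_0^\perp N_0^*1=\bar z-\bar\zeta$. Thus
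\begin{equation}\label{eq:model}
P_0^\perp N_0P_0=0,\qquad\|P_0N_0P_0^\perp\|\ge\dist(\zeta,L).
\end{equation}

To place such examples inside a given operator, we use the standard dyadic proof of the Weyl--von Neumann--Berg theorem; compare~\cite{Voi}.

\begin{lem}\label{lem:embed}
Let $T\in\bofh$ be essentially normal, let $N_0$ be a normal operator on a separable space, and let $\eps>0$.
\begin{enumerate}
\item[(a)] If $\sigma(N_0)\subseteq\sigma_e(T)$ and $\max(1,\dimA\sigma_e(T))<p<\infty$, there is an isometry $J$ such that $\|TJ-JN_0\|_p$ and $\|T^*J-JN_0^*\|_p$ are less than $\eps$.
\item[(b)] If every point of $\sigma(N_0)$ is within $t$ of $\sigma_e(T)$, there is an isometry $J$ such that $\|TJ-JN_0\|$ and $\|T^*J-JN_0^*\|$ are less than $t+\eps$.
\end{enumerate}
\end{lem}

\begin{pf}
Suppose first that $N_0=\diag(\lambda_j)$ with $\lambda_j\in\sigma_e(T)$. As $T$ is essentially normal, we may choose orthonormal vectors $x_1,x_2,\dots$ with
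\[
\|(T-\lambda_jI)x_j\|+\|(T-\lambda_jI)^*x_j\|<2^{-j}\eps.
\]
The corresponding isometry makes both errors less than $\eps$ in trace norm. So it suffices to approximate $N_0$ by diagonal operators $D$ of this kind. For (b), the spectral theorem does this.

For (a), we treat the cyclic summands separately, with summable errors. So let $N_0$ be multiplication by $z$ on $L^2(\mu)$, and choose $d$ with $\dimA\sigma_e(T)<d<p$. Let $\mathcal E_k$ be the space of functions which are constant on the dyadic squares of side $2^{-k}$. Then $\dim\mathcal E_k\le c2^{kd}$ for $k\ge0$, and
\[
L^2(\mu)=\mathcal E_{k_0}\oplus\bigoplus_{k\ge k_0}(\mathcal E_{k+1}\ominus\mathcal E_k).
\]
The summand with index $k$ is an orthogonal sum of spaces of functions supported in single squares $Q$ of side $2^{-k}$, and likewise for $\mathcal E_{k_0}$. On each non-zero such space, let $D$ act as a scalar in $\overline Q\cap\sigma(N_0)$. The restriction of $N_0-D$ to the summand with index $k$ has norm at most $2^{1-k}$ and rank at most $c2^{kd}$. Hence
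\[
\|N_0-D\|_p\le c\sum_{k\ge k_0}2^{-k(1-d/p)},
\]
which tends to zero as $k_0\to\infty$.
\end{pf}

\begin{thm}\label{thm:operators}
Let $\dim\hilb=\infty$ and $T\in\bofh$.
\begin{enumerate}
\item[(a)] Let $1<p<\infty$, $p\ne2$. Then $T$ has \CC{p} if and only if $T$ is normal, $\bbC\setminus\sigma(T)$ is connected, and $\dimA\sigma(T)<\min(p,2)$.
\item[(b)] $T$ has \CC{\infty} if and only if $T$ is normal, $\sigma(T)$ is a Fuglede set, and $\sigma_e(T)$ is uniformly non-separating.
\end{enumerate}
\end{thm}

\begin{pf}
The conditions are sufficient by Theorem~\ref{thm:upper}.

Suppose that $T$ has \CC{p} with constant $\gamma\ge1$. Then $T$ is normal by Lemma~\ref{lem:normal}. By Section~\ref{sec:transfer}, every normal matrix with distinct eigenvalues in $\sigma(T)$ has \CC{p} with the same constant. Theorem~\ref{thm:matrices} now gives the dimension condition in (a) and the Fuglede condition in (b).

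Let $p<\infty$, and suppose that $\bbC\setminus\sigma(T)$ is disconnected. This set is obtained from $\bbC\setminus\sigma_e(T)$ by removing a relatively closed discrete subset, so $\bbC\setminus\sigma_e(T)$ is disconnected too. Take $L=\sigma_e(T)$ in Section~\ref{sec:model}. By Lemma~\ref{lem:embed}(a), \eqref{eq:transfer} and \eqref{eq:model}, for every $\eps>0$ there is a projection $P$ with
\[
\|P^\perp TP\|_p<\eps,\qquad\|PTP^\perp\|>\dist(\zeta,L)-\eps.
\]
This contradicts \CC{p}.

Let $p=\infty$ and $t>0$. Take $L=\{z:\dist(z,\sigma_e(T))\le t\}$, and let $\zeta$ lie in a bounded component of its complement. In the same way, Lemma~\ref{lem:embed}(b) gives
\[
\dist(\zeta,L)-(t+\eps)\le\gamma(t+\eps)\qquad(\eps>0).
\]
Hence $\dist(\zeta,\sigma_e(T))\le(\gamma+2)t$. So $\sigma_e(T)$ is uniformly non-separating, with constant $\gamma+2$.
\end{pf}

\begin{eg}
Each of the following normal operators is strongly reductive, yet their corners behave quite differently.
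\begin{itemize}
\item If $\sigma(N)$ is a simple, regular $C^2$ arc, then $N$ has \CC{p} for all $1<p\le\infty$.
\item Let $\sigma(N)$ be the von Koch arc, whose Assouad dimension is $\log4/\log3$. Among the exponents $1<p\le\infty$, the operator $N$ has \CC{p} exactly when $\log4/\log3<p<\infty$. The case $p=2$ is covered by Theorem~\ref{thm:upper}. The case $p=\infty$ fails because $\bar z$ is not differentiable relative to the arc.
\item The compact diagonal operator with entries $1/(j+ik)$, $j,k\ge1$, has countable spectrum which is not porous. It fails \CC{p} for every $1<p\le\infty$ other than $2$.
\end{itemize}
\end{eg}

\section{Operators which are reductive modulo a Schatten ideal}

\subsection{}
The theorem of Harrison and Moore says that $T$ is reductive modulo the compact operators if and only if $T$ is essentially normal and $\sigma_e(T)$ has empty interior and connected complement. For the Schatten ideals, the condition on the interior becomes a condition on dimension.

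We use two classical results, both of which may be found in~\cite[Chapters~II and~IX]{Dav}. Voiculescu's theorem says that if $T_0$ is the image of $\pi(T)$ under a unital representation of $C^*(\pi(T),1)$ on a separable space, then $T$ is unitarily equivalent to a compact perturbation of $T\oplus T_0\oplus T_0\oplus\cdots$. The Brown--Douglas--Fillmore theorem says that an essentially normal operator $T$, all of whose Fredholm indices vanish, is a compact perturbation of a normal operator with spectrum $\sigma_e(T)$.

\begin{thm}\label{thm:modulo}
Let $\dim\hilb=\infty$, $T\in\bofh$ and $1<p<\infty$, $p\ne2$. The following are equivalent.
\begin{enumerate}
\item[(a)] Some compact perturbation of $T$ is reductive modulo $\cS_p$.
\item[(b)] Some compact perturbation of $T$ has \CC{p}.
\item[(c)] $T$ is essentially normal, $\bbC\setminus\sigma_e(T)$ is connected, and $\dimA\sigma_e(T)<\min(p,2)$.
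\end{enumerate}
In particular, a normal operator $T$ with $\sigma(T)=\sigma_e(T)$ is reductive modulo $\cS_p$ if and only if it has \CC{p}.
\end{thm}

\begin{pf}
If (c) holds, then all Fredholm indices of $T$ vanish, and (b) follows from the Brown--Douglas--Fillmore theorem and Theorem~\ref{thm:operators}. Clearly (b) implies (a). To show that (a) implies (c), we may assume that $T$ itself is reductive modulo $\cS_p$.

Let $T_0\in\mathcal B(\hilb_0)$ be the image of $\pi(T)$ under a faithful unital representation of $C^*(\pi(T),1)$ on a separable space. By Voiculescu's theorem there are isometries $J_n:\hilb_0\to\hilb$, with mutually orthogonal ranges, such that
\[
\eps_n=\|TJ_n-J_nT_0\|+\|T^*J_n-J_nT_0^*\|\longrightarrow0.
\]
Let $P_1,P_2,\dots$ be finite-rank projections on $\hilb_0$, and write $B_k=P_kT_0P_k^\perp$ and $C_k=P_k^\perp T_0P_k$. Choose $n_1<n_2<\cdots$ with $\eps_{n_k}\rank P_k<2^{-k}$, and put $P=\sum_kJ_{n_k}P_kJ_{n_k}^*$. As in \eqref{eq:transfer}, the corners of $T$ relative to $P$ differ by trace-class operators from $\sum_kJ_{n_k}B_kJ_{n_k}^*$ and $\sum_kJ_{n_k}C_kJ_{n_k}^*$. Therefore
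\begin{equation}\label{eq:sums}
\sum_k\|C_k\|_p^p<\infty\quad\Longleftrightarrow\quad\sum_k\|B_k\|_p^p<\infty.
\end{equation}

We claim that there is a $\gamma\ge1$ such that the corners $B,C$ of $T_0$ relative to any finite-rank projection satisfy
\begin{equation}\label{eq:local}
\|C\|_p\le1/\gamma\quad\Longrightarrow\quad\|B\|_p\le\gamma\|C\|_p,
\end{equation}
together with the same implication with $B$ and $C$ interchanged. If \eqref{eq:local} failed for every $\gamma$, we could choose $P_k$ with $\|C_k\|_p\le2^{-k}$ and $\|B_k\|_p>2^k\|C_k\|_p$. Repeat each $P_k$ exactly $\lceil\|B_k\|_p^{-p}\rceil$ times. These copies contribute at least $1$ to the second series in \eqref{eq:sums}, and at most $2\cdot2^{-kp}$ to the first, which is a contradiction. The other implication is proved in the same way.

The corners relative to a rank-one projection have $p$-norm at most $\|T_0\|$. So the claim and Lemma~\ref{lem:normal} show that $T_0$ is normal. Thus $T$ is essentially normal, and $\sigma(T_0)=\sigma_e(T)$.

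Suppose that $\dimA\sigma_e(T)\ge\min(p,2)$. Then the same is true of some compact subset $K\subseteq\sigma_e(T)$ with $\diam K<1/\gamma$. By Proposition~\ref{prop:large} or Proposition~\ref{prop:small}, there are a normal matrix with distinct eigenvalues in $K$ and a projection for which
\[
\|C\|_p\le\diam K<1/\gamma,\qquad\|B\|_p>\gamma\|C\|_p.
\]
By Section~\ref{sec:transfer}, these strict inequalities also hold for $T_0$ and some finite-rank projection. This contradicts \eqref{eq:local}.

Finally, suppose that $\bbC\setminus\sigma_e(T)$ is disconnected. Take $N_0$ and $P_0$ from Section~\ref{sec:model}, with $L=\sigma_e(T)$, and apply Lemma~\ref{lem:embed}(a) to the direct sum of infinitely many copies of $N_0$. By \eqref{eq:transfer} and \eqref{eq:model}, we obtain a projection $P$ such that $P^\perp TP\in\cS_p$ while $PTP^\perp$ is not compact. This contradiction proves (c).

The last assertion follows from (c) and Theorem~\ref{thm:operators}.
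\end{pf}

\subsection{}
Our results leave two exponents aside. For $p=2$ the corners of a normal matrix have equal norms. In infinite dimensions Theorem~\ref{thm:upper}(a) gives a sufficient condition for \CC{2}, but we do not claim that it is necessary. For $p=1$ the sum over scales in Step~2 of Proposition~\ref{prop:main} diverges, and we do not know whether Fuglede sets again provide the answer.

It would also be interesting to know whether, for $1<p<\infty$ and $p\ne2$, every operator which is reductive modulo $\cS_p$ is the sum of a normal operator and an element of $\cS_p$. Theorem~\ref{thm:modulo} gives this with a compact operator in place of the latter.

\end{document}
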